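# The Locally Finite Fixpoint Theorem without Finitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Milius, Pattinson and Wißmann, a finitary, mono-preserving endofunctor on a locally finitely presentable category has a fixpoint that embeds into the final coalgebra and is both the final locally finitely generated coalgebra and the initial fg-iterative algebra. We extend this theorem to functors that are not finitary. Every mono-preserving functor with a final coalgebra has a subfixpoint of it which is the final *founded* coalgebra and the initial *extensional* fg-iterative algebra. For finitary functors this is the locally finite fixpoint. We then ask when extensionality can be omitted, so that the initial fg-iterative algebra itself embeds into the final coalgebra. On a locally finitely presentable topos this holds for all accessible mono-preserving functors if and only if the topos is Boolean. On a module category it holds for all accessible functors if and only if the ring is left pure semisimple. On sets and vector spaces it holds for every functor with a final coalgebra.

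## 1. Introduction

The final coalgebra $\nu H$ of an endofunctor $H$ collects all behaviours that systems of type $H$ can exhibit. Few of these have a finite description. On a locally finitely presentable (lfp) category, the ones that do are singled out by the *locally finite fixpoint* of Milius, Pattinson and Wißmann [11]. Their theorem assumes that $H$ is finitary and preserves non-empty monos. It states that the final locally finitely generated (lfg) coalgebra exists, is a fixpoint of $H$ and is a subcoalgebra of $\nu H$. It is also initial among the *fg-iterative* algebras, those in which finitely generated systems of flat equations have unique solutions.

Finitarity rules out automata over an infinite alphabet, countably branching transition systems and signatures with infinite arities. For such functors the final lfg coalgebra need not be a fixpoint [3, Remark 3.56], so the class of coalgebras must grow. The algebraic half of the theorem, however, still makes sense verbatim:

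> **(E)** $H$ has an initial fg-iterative algebra, and this is a subcoalgebra of $\nu H$.

We first prove a form of the theorem that needs neither finitarity nor an lfp base category. We call a coalgebra *founded* if it can be built by coproducts, quotients and the attachment of finitely generated systems of equations. We call an algebra *extensional* if solutions in it respect behavioural equivalence. The final founded coalgebra is a fixpoint, and it is the initial extensional fg-iterative algebra (Theorems 3.3 and 4.4). It exists for every accessible functor on a locally presentable category. If $H$ preserves non-empty monos, it exists whenever $\nu H$ does and is a subcoalgebra of $\nu H$ (Theorems 3.3 and 3.4). For finitary functors we recover the theorem of [11] (Corollary 5.2).

We then settle (E) for two families of base categories.

- On an lfp Grothendieck topos, (E) holds for all accessible mono-preserving functors iff the topos is Boolean (Theorem 6.2 and Corollary 7.3).
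- On the category of left $R$-modules, (E) holds for all accessible functors iff $R$ is left pure semisimple (Theorems 6.5 and 7.5).

In both positive directions, accessibility can be weakened to the existence of $\nu H$. The obstruction behind the first result also shows that (E) can fail on posets, monoids and commutative monoids. On sets we obtain an exact existence criterion: a functor has an initial fg-iterative algebra iff it has a non-empty pre-fixpoint (Theorem 6.3).

**Related Work.** The model for these results is the rational fixpoint of Adámek, Milius and Velebil [5]. Urbat [14] unified it with the locally finite fixpoint and the final coalgebra. His framework requires the functor to preserve the colimits through which the finite objects are defined, so it does not cover finite systems for the functors above.

Our extension parallels the passage from finitary to arbitrary functors in the theory of initial algebras [13, 2] and well-founded coalgebras [12, 1]. From there we borrow the use of maximal recursive subcoalgebras and of Jacobs' next-time operator [9]. Endomorphisms with finitely generated image, which we use for modules, serve a related purpose in [4].

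**Outline of the paper.** Section 2 fixes notation. Sections 3 and 4 establish the coalgebraic and the algebraic universal property, and Section 5 treats finitary functors. Section 6 proves (E) for Boolean toposes and pure semisimple rings. Section 7 proves the converses, and Section 8 lists what remains open.

## 2. Preliminaries and Notation

### 2.1. Base categories

**Assumption 2.1.** The category $\mathcal C$ is cocomplete and has (strong epi, mono)-factorizations, and each object has only a set of subobjects and of strong quotients. We fix an isomorphism-closed class $\mathcal F$ of objects such that every object is a strong quotient of a coproduct of members of $\mathcal F$. The functor $H\colon\mathcal C\to\mathcal C$ is arbitrary.

One example is the category of algebras for any monad on sets, with $\mathcal F$ the algebras on finitely many generators. The main example is an lfp category, where $\mathcal F$ is understood to be the class of finitely generated (fg) objects.

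We use the following facts about lfp categories [6, 4]. The fg objects are the strong quotients of finitely presentable ones, and they are closed under finite coproducts and strong quotients. A morphism from an fg object into a directed colimit of monos factors through a colimit injection. Images of directed colimits are directed unions of images.

### 2.2. Coalgebras

Colimits of $H$-coalgebras are formed in $\mathcal C$. A *quotient* is a homomorphism carried by a strong epi, and a *subcoalgebra* is one carried by a mono. A coalgebra is *simple* if all its quotients are invertible. A *fixpoint* is a coalgebra with invertible structure, and we also regard it as an algebra.

A mono is *non-empty* unless its domain is a strict initial object. If $H$ preserves non-empty monos, then every homomorphism factors as a quotient followed by a subcoalgebra [11, Lemma 2.5]. The next facts are standard.

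**Lemma 2.2.** *Every coalgebra has a simple quotient. Parallel homomorphisms into a simple coalgebra are equal. If $H$ preserves non-empty monos, every homomorphism out of a simple coalgebra is carried by a mono.*

*Proof.* The wide pushout of all quotients is a simple quotient. The coequalizer of two homomorphisms into a simple coalgebra is a quotient, hence invertible. The last claim follows by factorizing. ∎

### 2.3. Equations

An *equation morphism* in an algebra $(A,\alpha)$ is a morphism $e\colon X\to HX+A$ with $X\in\mathcal F$. A *solution* is a morphism $s\colon X\to A$ with
$$s=[\alpha\cdot Hs,\mathrm{id}]\cdot e .$$
The algebra is *iterative* if each equation morphism has exactly one solution. On an lfp category these are the fg-iterative algebras of [11]. For $h\colon A\to B$ we put $h\bullet e=(HX+h)\cdot e$.

A *coalgebra-to-algebra morphism* from $(C,c)$ to $(A,\alpha)$ is a morphism $h$ with $h=\alpha\cdot Hh\cdot c$.

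## 3. The Founded Fixpoint

**Definition 3.1.** Let $(C,c)$ be a coalgebra and let $e\colon X\to HX+HC$ with $X\in\mathcal F$. The *extension* $C[e]$ is the coalgebra
$$X+C\xrightarrow{[e,\ \mathrm{inr}\cdot c]}HX+HC\xrightarrow{[H\mathrm{inl},\,H\mathrm{inr}]}H(X+C).$$
The *founded* coalgebras form the least class closed under small coproducts, quotients and extensions.

This class contains the initial coalgebra $0$. It is closed under small colimits, since these are quotients of coproducts. By definition, $[s,h]\colon C[e]\to(D,d)$ is a homomorphism iff $h$ is one and
$$d\cdot s=[Hs,Hh]\cdot e. \tag{3.1}$$

**Lemma 3.2.** *If $(C,c)$ is founded, so is $(HC,Hc)$.*

*Proof.* Choose a strong epi $[g_i]\colon\coprod_i X_i\to HC$ with $X_i\in\mathcal F$. By (3.1), each $[g_i,c]\colon C[\mathrm{inr}\cdot g_i]\to(HC,Hc)$ is a homomorphism. Together they exhibit $HC$ as a quotient of a coproduct of founded coalgebras. ∎

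We write $(\Theta H,\ell)$ for the final founded coalgebra, if there is one.

**Theorem 3.3.** *$\Theta H$ is a simple fixpoint of $H$. If $H$ preserves non-empty monos and $\nu H$ exists, then $\Theta H$ is a subcoalgebra of $\nu H$.*

*Proof.* Lemma 3.2 gives a homomorphism $k\colon H\Theta H\to\Theta H$. Finality yields $k\cdot\ell=\mathrm{id}$, and then $\ell\cdot k=Hk\cdot H\ell=\mathrm{id}$. A quotient of $\Theta H$ has a founded codomain, so it has a left inverse by finality and is invertible. Lemma 2.2 gives the last claim. ∎

**Theorem 3.4.** *$\Theta H$ exists in each of the following cases.*

1. *Up to isomorphism there is only a set of simple founded coalgebras.*
2. *$\mathcal C$ is locally presentable and $H$ is accessible.*
3. *$H$ preserves non-empty monos, and some coalgebra (for instance $\nu H$) receives a homomorphism from every founded coalgebra.*

*Proof.* (1) Take the coproduct of representatives of the simple founded coalgebras, and let $L$ be a simple quotient of it. Then $L$ is founded. Every founded coalgebra maps to $L$ through its own simple quotient, and this homomorphism is unique by Lemma 2.2.

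(2) The category of coalgebras is cocomplete, and it is accessible as an inserter of accessible functors [6, Chapter 2]. Being locally presentable, it is well-powered and has a final object. By Lemma 2.2, simple coalgebras are subobjects of that object in the category of coalgebras. So (1) applies.

(3) By Lemma 2.2, the carriers of the simple founded coalgebras are subobjects of a single object. So (1) applies again. ∎

## 4. Iterative Algebras

**Definition 4.1.** An algebra $A$ is *extensional* if every coalgebra-to-algebra morphism $C\to A$ factors through every quotient $q\colon C\to Q$.

The factor is again a coalgebra-to-algebra morphism, because $q$ is epic. Corecursive algebras [7], which receive a unique such morphism from every coalgebra, are extensional. By diagonal fill-in, so are their subalgebras. In particular every subalgebra of $\nu H$ is extensional.

**Lemma 4.2.** *A morphism $[s,h]\colon C[e]\to(A,\alpha)$ is a coalgebra-to-algebra morphism iff $h$ is one and $s$ solves $(\alpha\cdot Hh)\bullet e$.*

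*Proof.* The two components of the defining equation are $s=\alpha\cdot[Hs,Hh]\cdot e$ and $h=\alpha\cdot Hh\cdot c$. ∎

The first half of the next lemma is a known argument [5, 10].

**Lemma 4.3.** *If $(A,\alpha)$ is iterative, so is $(HA,H\alpha)$, and likewise for extensionality. Hence an initial iterative algebra is a fixpoint, and so is an initial extensional iterative algebra.*

*Proof.* Let $e\colon X\to HX+HA$. The assignments $g\mapsto\alpha\cdot g$ and $s\mapsto[Hs,\mathrm{id}]\cdot e$ are inverse bijections between solutions of $e$ and solutions of $\alpha\bullet e$.

Now let $A$ be extensional, let $g\colon(C,c)\to HA$ be a coalgebra-to-algebra morphism, and let $q\colon(C,c)\to(Q,d)$ be a quotient. Then $\alpha\cdot g$ is a coalgebra-to-algebra morphism, so $\alpha\cdot g=h\cdot q$ for some $h$. Therefore $g=H(\alpha\cdot g)\cdot c=Hh\cdot d\cdot q$.

The final claim follows by Lambek's argument. ∎

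**Theorem 4.4.** *$\Theta H$ is the initial extensional iterative algebra. Conversely, if $H$ preserves non-empty monos and has an initial extensional iterative algebra, then $\Theta H$ exists.*

*Proof.* Let $A$ be extensional and iterative. The coalgebras having a unique coalgebra-to-algebra morphism to $A$ are closed under coproducts. They are closed under quotients by extensionality and under extensions by Lemma 4.2. So they include all founded coalgebras.

This gives a unique algebra homomorphism $\Theta H\to A$. Together with Lemma 4.3 and Theorem 3.4(3), it also proves the converse statement.

To see that $\Theta H$ is iterative, let $e\colon X\to HX+\Theta H$. There is a unique homomorphism $[s,h]\colon(\Theta H)[\ell\bullet e]\to\Theta H$, and $h=\mathrm{id}$ by finality. By Lemma 4.2, $s$ is the unique solution of $e$.

Finally, let $h\colon C\to\Theta H$ be a homomorphism and $q\colon C\to Q$ a quotient. The pushout of $q$ along $h$ is a quotient of $\Theta H$, hence invertible. So $h$ factors through $q$. ∎

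Suppose that $H$ preserves non-empty monos and $\nu H$ exists. Then $\Theta H$ is the least iterative subalgebra of $\nu H$, and (E) says that the word "extensional" can be omitted from Theorem 4.4. The following notion is our tool for proving this.

**Definition 4.5.** A coalgebra is *solvable* if it is founded and has a unique coalgebra-to-algebra morphism into every iterative algebra.

Solvable coalgebras are closed under colimits and, by Lemma 4.2, under extensions. If $\Theta H$ is solvable, it is the initial iterative algebra. The difficulty lies in closure under quotients, and the next lemma handles a special kind of them.

**Lemma 4.6.** *Let $(C,c)$ be solvable, and let $(N+C,d)$ be a coalgebra for which $\mathrm{inr}$ is a homomorphism. Suppose that there are morphisms $p\colon P\to C$ and $g\colon N\to H(N+P)+HC$ with $N+P\in\mathcal F$ and*
$$d\cdot\mathrm{inl}=[H(N+p),H\mathrm{inr}]\cdot g .$$
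*Then $(N+C,d)$ is solvable, and it is a quotient of an extension of $C$.*

*Proof.* Put $e=[g,\mathrm{inr}\cdot c\cdot p]\colon N+P\to H(N+P)+HC$. By (3.1), the split epi
$$q=[N+p,\mathrm{inr}]\colon C[e]\to N+C$$
is a homomorphism. Let $[s,h]$ be the unique coalgebra-to-algebra morphism from $C[e]$ to an iterative algebra $(A,\alpha)$. Then $s\cdot\mathrm{inr}=\alpha\cdot Hh\cdot c\cdot p=h\cdot p$, so $[s,h]=[s\cdot\mathrm{inl},h]\cdot q$. As $q$ is epic, $[s\cdot\mathrm{inl},h]$ is a coalgebra-to-algebra morphism, and it is the only one. ∎

## 5. Relation to the Locally Finite Fixpoint

In this section $\mathcal C$ is lfp, and $H$ is finitary and preserves non-empty monos. The lfg coalgebras are the directed unions of coalgebras with fg carrier [11, Corollary 3.6]. Taking images of finite subcoproducts shows that they are also the quotients of coproducts of such coalgebras.

**Proposition 5.1.** *The founded, the solvable and the lfg coalgebras coincide.*

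*Proof.* A coalgebra $(X,x)$ with fg carrier is the extension $0[\mathrm{inl}\cdot x]$. Hence lfg coalgebras are solvable. They are clearly closed under coproducts and quotients, so it remains to treat extensions. We adapt the proof of [11, Proposition 4.5].

Let $C$ be the directed union of subcoalgebras $m_Y\colon Y\to C$ with fg carrier, and let $e\colon X\to HX+HC$. Choose a strong epi $p\colon P\to X$ with $P$ finitely presentable. Since $H$ is finitary, $e\cdot p$ factors through $HX+Hm_Y$ for all large $Y$.

For such $Y$ let $S_Y\rightarrowtail X+C$ be the image of $X+m_Y$. It is a strong quotient of $P+Y$, hence fg. The composite $P+Y\to X+C\to H(X+C)$ factors through $H(X+m_Y)$, and so through $HS_Y$. Diagonal fill-in makes $S_Y$ a subcoalgebra of $C[e]$. (If $S_Y$ is strictly initial, this is trivial.) The union of the $S_Y$ is $X+C$, so $C[e]$ is lfg. ∎

With Theorems 3.3, 3.4 and 4.4 we recover the main theorem of [11].

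**Corollary 5.2.** *$\Theta H$ is the final lfg coalgebra, a fixpoint, a subcoalgebra of $\nu H$ and the initial fg-iterative algebra.*

## 6. Instances of the Founded Fixpoint

### 6.1. Boolean toposes

Let $\mathcal C$ be a Boolean Grothendieck topos, such as sets, many-sorted sets, $G$-sets for a group $G$, or nominal sets. Assume that $\mathcal F$ is closed under quotients and that $H$ preserves non-empty monos.

For a coalgebra $(C,c)$ and a subobject $U\le C$, let $\bigcirc U$ be the preimage under $c$ of the image of $HU\to HC$. This operator is monotone. If $U\ne0$, the restriction of $c$ to $\bigcirc U$ factors through $HU$. A subobject carries at most one subcoalgebra structure, and inclusions between subcoalgebras are homomorphisms.

Call a subcoalgebra $D$ *saturated* if it contains every subobject $U\in\mathcal F$ with $U\le\bigcirc U\cup\bigcirc D$.

**Proposition 6.1.** *The following are equivalent for a coalgebra $C$.*

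1. *$C$ is founded.*
2. *$C$ has no proper saturated subcoalgebra.*
3. *$C$ is solvable.*

*Proof.* (1)⇒(2). Let $D$ be saturated. We show by induction on founded $E$ that every homomorphism $E\to C$ factors through $D$. Applying this to $\mathrm{id}_C$ gives $D=C$.

Coproducts and quotients are immediate. Consider $[s,h]\colon E[e]\to C$, where $h$ factors through $D$, and let $U$ be the image of $s\colon X\to C$. Write $X=X_1+X_2$ for the preimages under $e$ of $HX$ and $HE$. By (3.1), $s$ maps $X_1$ into $\bigcirc U$ and $X_2$ into $\bigcirc D$. Saturation gives $U\le D$.

(2)⇒(3). Unions of chains of subobjects are colimits. So Zorn's lemma provides a maximal solvable subcoalgebra $D$, and it suffices to show that $D$ is saturated.

Let $0\ne U\in\mathcal F$ satisfy $U\le\bigcirc U\cup\bigcirc D$. Put $P=U\cap D$ and let $N$ be its complement in $U$. Then $U=N+P$ and $U\cup D=N+D$. Split $N=N_1+N_2$ with $N_1=N\cap\bigcirc U$, so that $N_2\le\bigcirc D$.

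On $N_1$ the structure $c$ factors through $HU$. If $D\neq0$, then on $N_2$ it factors through $HD$. If $D=0$, then $\bigcirc D\le\bigcirc U$ and hence $N_2=0$. In either case we obtain $g\colon N\to HU+HD$. This makes $N+D$ a subcoalgebra of $C$ of the form described in Lemma 4.6. It is solvable, so $U\le D$ by maximality.

(3)⇒(1) holds by definition. ∎

**Theorem 6.2.** *$H$ has an initial iterative algebra iff $\Theta H$ exists, and then the two coincide. If $\nu H$ exists, then so does the initial iterative algebra, and it is a subcoalgebra of $\nu H$.*

*Proof.* If $\Theta H$ exists, it is solvable by Proposition 6.1, hence the initial iterative algebra. Conversely, an initial iterative algebra is a fixpoint by Lemma 4.3. By Proposition 6.1 it receives a homomorphism from every founded coalgebra, so Theorem 3.4(3) applies. The last claim follows from Theorems 3.3 and 3.4(3). ∎

### 6.2. Sets

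Every set functor preserves non-empty monos, so Theorem 6.2 applies to all of them, with $\mathcal F$ the finite sets. Existence has a criterion like the one for initial algebras [13].

**Theorem 6.3.** *A set functor $H$ has an initial iterative algebra iff $|HA|\le|A|$ for some non-empty set $A$.*

*Proof.* If $H1=\emptyset$, then $H$ is constantly empty and both conditions hold. So let $H1\ne\emptyset$. Iterative algebras are then non-empty, and an initial one is a fixpoint. This proves necessity.

Let $|HA|\le|A|$ with $A$ finite and non-empty. The chain $1\leftarrow H1\leftarrow H^21\leftarrow\cdots$ consists of split epis between non-empty sets of size at most $|A|$. It therefore converges to a final coalgebra, and Theorem 6.2 applies.

Now let $A$ be infinite, and fix an injection
$$\kappa\colon\coprod_{n\ge1}n\times(Hn+HA)^n\to A .$$
By Theorem 3.4(1), it suffices to inject each simple founded coalgebra $C$ into $A$.

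The proofs of Proposition 6.1 and Lemma 4.6 give a continuous, strictly increasing chain of subcoalgebras $m_\beta\colon D_\beta\to C$ from $\emptyset$ to $C$. Here $D_{\beta+1}$ is the image of a homomorphism $[s_\beta,m_\beta]\colon D_\beta[e_\beta]\to C$, where $e_\beta\colon n_\beta\to Hn_\beta+HD_\beta$. Define $f\colon C\to A$ by recursion, writing $f_\beta$ for its restriction to $D_\beta$. For $x\in D_{\beta+1}\setminus D_\beta$ choose $j$ with $x=s_\beta(j)$ and put
$$f(x)=\kappa(j,\ Hf_\beta\bullet e_\beta).$$

Assume that $f_\beta$ is injective and that $f(x)=f(x')$, where $x'\in D_{\gamma+1}\setminus D_\gamma$ and $\gamma\le\beta$. Then $n_\gamma=n_\beta$ and $x'=s_\gamma(j)$, which settles the case $\gamma=\beta$. If $\gamma<\beta$, then $Hf_\beta$ is injective, so $e_\beta=Hk\bullet e_\gamma$ for the inclusion $k\colon D_\gamma\to D_\beta$. By (3.1), $[s_\gamma,m_\beta]$ is also a homomorphism $D_\beta[e_\beta]\to C$. Simplicity gives $s_\gamma=s_\beta$, so $x=x'$. By induction $f$ is injective. ∎

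**Example 6.4.** Let $H$ be polynomial, with arbitrary arities. Then $\bigcirc U$ consists of the states all of whose successors lie in $U$. *A coalgebra is founded iff every infinite path eventually stays in a finite set of states that each have finitely many successors.*

Indeed, the states from which all infinite paths have this property form a saturated subcoalgebra. Conversely, let $D$ be a proper saturated subcoalgebra. Every $x\notin D$ has a successor outside $D$. Moreover, the states outside $D$ that are reachable from $x$ are infinite in number or include one with infinitely many successors. Otherwise they and their successors would form a finite set violating saturation. So a path outside $D$ can always be prolonged to a new state or to an infinitely branching one. This produces an infinite path without the property.

For $HX=2\times X^\Sigma$ with $\Sigma$ infinite, $\Theta H$ thus contains the language $L=\{aa: a\in\Sigma\}$, which no finite automaton accepts. It does not contain $L^*$.

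### 6.3. Modules

A ring $R$ is *left pure semisimple* if every pure submodule of a left $R$-module is a direct summand. Every left module is then a direct sum of finitely generated ones [8, Section 4]. Examples are fields, the rings $\mathbb Z/n$ with $n\geq 1$, and all rings of finite representation type. Below, $H$ need neither be additive nor preserve monos.

**Theorem 6.5.** *Let $R$ be left pure semisimple, and let $H$ be any endofunctor on left $R$-modules with a final coalgebra $(T,\tau)$. Then $\Theta H$ exists and is the initial fg-iterative algebra, and $\Theta H\to T$ is a split mono of modules.*

*Proof.* Pure monos split, so $H$ preserves them. A union of a chain of pure submodules is pure. Hence there is a maximal solvable subcoalgebra $m\colon C\to T$ among those with $m$ pure. Write $T=M\oplus C$.

(1) *Let $q\colon C[e]\to D$ be a quotient and $b\colon D\to T$ the unique homomorphism. Then there is a solvable quotient $D'$ of an extension of $C$, and a linear map $r\colon T\to D'$, such that $r\cdot b$ is a coalgebra homomorphism.*

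We have $b\cdot q=[s,m]$, and $s$ has finitely generated image. Choose finitely generated direct summands $N$ of $M$ and $P$ of $C$ such that $N\oplus P$ contains this image, and fix complements for them. Let $\pi,\varphi\colon T\to T$ be the resulting projections onto $C$ and onto $N\oplus P$. They commute, so $H\pi$ and $H\varphi$ are commuting idempotents. The endomorphism
$$\varepsilon=H\pi+H\varphi\cdot(\mathrm{id}-H\pi)$$
of $HT$ therefore satisfies $\varepsilon\cdot H\pi=H\pi$ and $\varepsilon\cdot H\varphi=H\varphi$. Since $m=\pi\cdot m$ and $s=\varphi\cdot s$, we get $\varepsilon\cdot[Hs,Hm]=[Hs,Hm]$. The morphism $\tau\cdot b\cdot q$ factors through $[Hs,Hm]$ and $q$ is epic, so $\varepsilon\cdot\tau\cdot b=\tau\cdot b$.

Put $D'=N\oplus C$, with inclusion $j\colon D'\to T$ and projection $r\colon T\to D'$. Give it the structure
$$d'=Hr\cdot\varepsilon\cdot\tau\cdot j .$$
We have $j\cdot r\cdot b=b$, hence $d'\cdot r\cdot b=Hr\cdot\tau\cdot b$. So $r\cdot b$ is a homomorphism, and therefore so is $\mathrm{inr}=r\cdot m\colon C\to D'$. Finally,
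$$Hr\cdot\varepsilon=H(r\cdot\pi)+H(r\cdot\varphi)\cdot(\mathrm{id}-H\pi)$$
factors through the canonical map $H(N\oplus P)\oplus HC\to HD'$. Lemma 4.6 now proves the claim.

(2) *Every homomorphism $C[e]\to T$ has its image in $C$.*

Start with $D_0=C[e]$ and iterate (1). This gives a chain of homomorphisms $r_n\cdot b_n\colon D_n\to D_{n+1}$ between solvable coalgebras. Its colimit $D$, with injections $k_n$, is solvable. The homomorphism $b\colon D\to T$ satisfies
$$(k_{n+1}\cdot r_n)\cdot b\cdot k_n=k_{n+1}\cdot r_n\cdot b_n=k_n .$$
So every finite subset of $D$ is fixed by $u\cdot b$ for some linear $u\colon T\to D$. Hence $b$ is a pure mono. Its image contains $C$, and it equals $C$ by maximality.

(3) *For every founded $E$, the homomorphism $E\to T$ factors through $m$.*

Coproducts and quotients are immediate. Given a homomorphism $[s,m\cdot h]\colon E[e]\to T$, equation (3.1) shows that $[s,m]\colon C[Hh\bullet e]\to T$ is one as well. By (2), $s$ factors through $m$.

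Since $m$ and $Hm$ are monic, (3) says that $C$ is the final founded coalgebra. It is solvable, and hence the initial iterative algebra. ∎

## 7. Failure of the Embedding Property

### 7.1. An obstruction for mono-preserving functors

Let $\mathcal C$ be lfp, and let $i\colon S\to G$ be a morphism with cokernel pair $\kappa_0,\kappa_1\colon G\to K$. Let $\rho\colon K\to K$ be given by $\rho\cdot\kappa_0=\rho\cdot\kappa_1=\kappa_0$.

**Definition 7.1.** We call $i$ *separable* if there are $x,y\colon G\to K+K$ with
$$x\cdot i=y\cdot i,\qquad[\rho,\mathrm{id}]\cdot x=\kappa_1,\qquad[\mathrm{id},\rho]\cdot y=\kappa_1 .$$

**Theorem 7.2.** *If some morphism $i\colon S\to G$ with $G$ finitely generated is not separable, then (E) fails for an accessible endofunctor preserving all monos.*

*Proof.* We have $\kappa_0\ne\kappa_1$, since otherwise $x=y=\mathrm{inl}\cdot\kappa_1$ would show that $i$ is separable.

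(1) *The functor.* A *marked set* is a set with a non-empty subset of marked points, and morphisms of marked sets preserve marks. For a marked set $D$, let $\langle D\rangle$ be the object with a universal family $\iota_d\colon G\to\langle D\rangle$, $d\in D$, such that $\iota_d\cdot i$ is the same for all marked $d$. This defines a functor preserving filtered colimits.

We have $K=\langle\{0,1\}\rangle$, with both points marked. So the characteristic function $\chi_d$ of a point $d\in D$ induces $\langle\chi_d\rangle\colon\langle D\rangle\to K$.

An injective morphism that reflects marks is a split mono. Thus $\langle D\rangle$ is a directed colimit, along split monos, of objects $\langle D'\rangle$ with $D'\subseteq D$ finite. Consequently, a morphism from an fg object into $\langle D\rangle$, or into a binary coproduct of such objects, factors through a finite part.

Put $HX=\langle\Phi X\rangle$, where
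$$\Phi X=\mathbb N+\mathcal C(G,X)^{\mathbb N}+\mathcal C(G,X)^2$$
and all points are marked except the pairs $(x,y)$ with $x\cdot i\ne y\cdot i$. This functor is accessible. It preserves monos, because $\Phi$ sends them to injective morphisms that reflect marks.

(2) *An algebra.* Let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ and $V=\overline{\mathbb N}\cup\{*\}$, with $\infty$ the only unmarked point. Put $B=\langle V\rangle$. For $k\in\mathbb N$ define $t_k\colon V\to V$ by $t_k(*)=*$ and $t_k(n)=\min(n,k)$, and let $\pi_k=\langle t_k\rangle$.

Let $D$ be a marked set and $v\colon D\to\overline{\mathbb N}$ any function. Then $t_k\cdot v$ preserves marks, and we put
$$v_k=[\langle t_k\cdot v\rangle,\pi_k]\colon\langle D\rangle+B\to B .$$
For $x,y\colon G\to\langle D\rangle+B$ define $\delta_v(x,y)\in\overline{\mathbb N}$ by
$$\delta_v(x,y)>k\iff v_0\cdot x=\iota_*\ \text{ and }\ v_k\cdot y=\iota_k .$$
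The right-hand side is downward closed in $k$, since $\pi_j\cdot v_k=v_j$ for $j\le k$. We claim that
$$x\cdot i=y\cdot i\quad\text{implies}\quad\delta_v(x,y)<\infty. \tag{7.1}$$

Suppose not. Define $\psi\colon\langle D\rangle+B\to K+K$ to be $\mathrm{inl}\cdot\langle\chi_\infty\cdot v\rangle$ on $\langle D\rangle$, and on $B$ by
$$\iota_\infty\mapsto\mathrm{inl}\cdot\kappa_1,\qquad\iota_*\mapsto\mathrm{inr}\cdot\kappa_1,\qquad\iota_n\mapsto\mathrm{inr}\cdot\kappa_0\quad(n\in\mathbb N).$$
Checking on each copy of $G$ gives $[\rho,\mathrm{id}]\cdot\psi=\langle\chi_*\rangle\cdot v_0$. Hence $[\rho,\mathrm{id}]\cdot\psi\cdot x=\kappa_1$.

Next, $y$ factors through a finite part $\langle D'\rangle+\langle V'\rangle$. Choose $k$ larger than all natural numbers in $v[D']\cup V'$. On that part, $[\mathrm{id},\rho]\cdot\psi$ agrees with $\langle\chi_k\rangle\cdot v_k$. Hence $[\mathrm{id},\rho]\cdot\psi\cdot y=\kappa_1$. So $\psi\cdot x$ and $\psi\cdot y$ show that $i$ is separable, a contradiction. This proves (7.1).

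For $x,y\colon G\to B$, the value $\delta(x,y)=\delta_v(\mathrm{inr}\cdot x,\mathrm{inr}\cdot y)$ does not depend on $D$ or $v$. Define $a\colon\Phi B\to V$ as follows:

- $a(n)=n$ for $n\in\mathbb N$;
- $a$ sends the sequence $(\iota_n)_{n\in\mathbb N}$ to $*$, and every other sequence to $0$;
- $a(x,y)=\delta(x,y)$.

By (7.1), $a$ preserves marks. So $(B,\langle a\rangle)$ is an $H$-algebra.

(3) *$B$ is fg-iterative.* Let $e\colon X\to HX+B$ with $X$ fg. For a mark-preserving $v\colon\Phi X\to V$ put $s_v=[\langle v\rangle,\mathrm{id}]\cdot e$. The assignments $s\mapsto a\cdot\Phi s$ and $v\mapsto s_v$ give a bijection between the solutions of $e$ and those $v$ that satisfy $v=a\cdot\Phi s_v$.

Every $s\colon X\to B$ factors through some $\langle V'\rangle$ with $V'$ finite. For $n\notin V'$ the morphism $\iota_n$ does not factor in this way, because $\langle\chi_n\rangle$ and $\rho\cdot\langle\chi_n\rangle$ agree on $\langle V'\rangle$ and differ on $\iota_n$. So $a\cdot\Phi s$ lies in the set $W$ of functions $\Phi X\to\overline{\mathbb N}$ that are the identity on $\mathbb N$ and zero on sequences.

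Define $\Gamma\colon W\to W$ by $(\Gamma v)(x,y)=\delta_v(e\cdot x,e\cdot y)$. If $v\in W$ preserves marks, then $\pi_k\cdot s_v=v_k\cdot e$, and so $\Gamma v=a\cdot\Phi s_v$. By (7.1), every value of $\Gamma$ preserves marks. Hence the solutions of $e$ correspond to the fixed points of $\Gamma$.

The set $W$ is a non-empty complete metric space under the distance $\inf\{2^{-k}: t_k\cdot v=t_k\cdot v'\}$. Since $t_{k+1}\cdot\Gamma v$ depends only on $t_k\cdot v$, the map $\Gamma$ is a contraction. It has exactly one fixed point.

(4) *No fg-iterative subalgebra of $\nu H$ has a homomorphism to $B$.* In every fg-iterative algebra $(A,\alpha)$ there are unique morphisms $u_d\colon G\to A$, $d\in V$, with
$$u_n=\alpha\cdot\iota_n,\qquad u_*=\alpha\cdot\iota_{(u_0,u_1,\dots)},\qquad u_\infty=\alpha\cdot\iota_{(u_*,u_\infty)} .$$
Indeed, the last condition says that $[u_\infty,u_*]$ solves
$$\iota_{(\mathrm{inr},\mathrm{inl})}+u_*\colon G+G\to H(G+G)+A .$$
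By uniqueness, algebra homomorphisms preserve the $u_d$.

In $B$ we have $\delta(\iota_*,\iota_\infty)=\infty$, so $u_d=\iota_d$ for all $d$. Thus $u_*\cdot i\ne u_\infty\cdot i$ in $B$, by (7.1).

Now let $V^+$ be $V$ with all points marked. The map $V^+\to\Phi\langle V^+\rangle$ given by
$$n\mapsto n,\qquad *\mapsto(\iota_n)_{n\in\mathbb N},\qquad\infty\mapsto(\iota_*,\iota_\infty)$$
preserves marks, so it makes $\langle V^+\rangle$ a coalgebra. Its homomorphism to $\nu H$ sends $\iota_d$ to $u_d$. Hence $u_*\cdot i=u_\infty\cdot i$ in $\nu H$ and in all its fg-iterative subalgebras. None of them maps to $B$, so none of them is initial. ∎

**Corollary 7.3.** *On an lfp Grothendieck topos, (E) holds for all accessible mono-preserving functors iff the topos is Boolean.*

*Proof.* Sufficiency is Theorem 6.2. For necessity, we first show that in an extensive category a separable regular mono $i\colon S\to G$ is a coproduct injection.

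Pulling back $K+K$ along $x$ and $y$ gives decompositions $G=G_1+G_2=G_1'+G_2'$. On $G_1$ the morphism $\kappa_1$ factors through the idempotent $\rho$, so there it equals $\rho\cdot\kappa_1=\kappa_0$. Since $i$ is the equalizer of $\kappa_0$ and $\kappa_1$, we get $G_1\le S$. Symmetrically, $G_2'\le S$. From $x\cdot i=y\cdot i$ we get $S\cap G_2=S\cap G_2'=G_2'$. Therefore $S=G_1+G_2'$, with complement $G_2\cap G_1'$.

All monos of a topos are regular. By Theorem 7.2, every subobject of an fg object is thus complemented. For arbitrary $S\le A$, every fg subobject of $A$ then lies in $S\cup\neg S$. Hence $S\cup\neg S=A$. ∎

**Example 7.4.** Theorem 7.2 also applies outside toposes.

1. The category of posets is extensive. The inclusion of a point into the two-element chain is a regular mono but not a coproduct injection, so it is not separable.
2. In monoids or commutative monoids, let $G$ be free on one generator $t$, and let $i\colon G\to G$ send $t$ to $t^2$. The maps $[\rho,\mathrm{id}]$ and $[\mathrm{id},\rho]$ preserve word length. This forces $x=\mathrm{inr}\cdot\kappa_1$ and $y=\mathrm{inl}\cdot\kappa_1$, and these differ on $t^2$.

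### 7.2. Modules

In an additive category every morphism is separable: take $x=y=\mathrm{inl}\cdot(\kappa_1-\kappa_0)+\mathrm{inr}\cdot\kappa_1$. So the converse of Theorem 6.5 needs a different construction.

**Theorem 7.5.** *(E) holds for all accessible endofunctors on left $R$-modules iff $R$ is left pure semisimple.*

*Proof.* Sufficiency is Theorem 6.5. Suppose that $R$ is not left pure semisimple, so that some module $M$ is not pure-injective. By Zimmermann's theorem, a module $M$ for which the inclusion $M^{(\omega)}\subseteq M^\omega$ splits is $\Sigma$-pure-injective [15], [8, Section 3]. So for our $M$ this inclusion does not split.

Put $A=M^{(\omega)}=\bigcup_n M^n$, and consider the modules of streams
$$E=A^{(\omega)}\ \subseteq\ B_0=\bigcup_n(M^n)^\omega\ \subseteq\ A^\omega .$$
The inclusion $j\colon E\to B_0$ has no extension $f\colon A^\omega\to B_0$. Otherwise we could precede $f$ by the map $M^\omega\to A^\omega$, $(m_n)\mapsto(\mathrm{in}_n m_n)$, and follow it by the map $B_0\to M^{(\omega)}$, $(a_n)\mapsto(\mathrm{pr}_n a_n)$. The composite would be a retraction $M^\omega\to M^{(\omega)}$.

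Let $FX$ be the module generated by symbols $[u]$, for linear $u\colon E\to X$, subject to $[u]=0$ whenever $u$ extends to $A^\omega$. Then
$$HX=A\oplus X\oplus FX$$
is accessible. Let $\theta\colon FB_0\to R$ send $[j]$ to $1$ and all other generators to $0$. Make $B=B_0\oplus R$ an algebra by
$$(a,(\sigma,r),t)\mapsto\big(a{:}\sigma,\ \theta(F\mathrm{pr}_1(t))\big),$$
where $a{:}\sigma$ is the stream with head $a$ and tail $\sigma$.

This algebra is fg-iterative. Let $X$ be fg, and let an equation morphism have components $e_1,\dots,e_5$ in $A$, $X$, $FX$, $B_0$ and $R$. A solution is a pair $(s,s')$ with
$$s(x)=\big(e_1(x){:}s(e_2(x))\big)+e_4(x),\qquad s'=\theta\cdot Fs\cdot e_3+e_5 .$$
The first equation determines a unique linear $s\colon X\to A^\omega$, entry by entry. Choose $n$ with $e_1[X]\subseteq M^n$ and $e_4[X]\subseteq(M^n)^\omega$. Then $s[X]\subseteq(M^n)^\omega\subseteq B_0$. The second equation then determines $s'$.

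Give $A^\omega$ and $E$ the coalgebra structure $\langle\mathrm{head},\mathrm{tail},0\rangle$. Then $E$ is a directed colimit of coalgebras with fg carrier, so it is solvable. Each fg-iterative algebra $(C,\alpha)$ thus has a unique coalgebra-to-algebra morphism $u\colon E\to C$, and homomorphisms preserve the element $\xi=\alpha(0,0,[u])$.

In $B$ we have $u=\langle j,0\rangle$, so $\xi=(0,1)\neq0$. In $\nu H$ the map $u$ extends to the coalgebra $A^\omega$, so $\xi=0$. Hence no fg-iterative subalgebra of $\nu H$ has a homomorphism to $B$, and (E) fails. ∎

## 8. Conclusions and Future Work

The locally finite fixpoint is the finitary case of a fixpoint $\Theta H$ that is available for every mono-preserving functor with a final coalgebra. It remains a subcoalgebra of $\nu H$ and has a universal property both as a coalgebra and as an algebra. In general its initiality must be restricted to extensional algebras. Among lfp toposes, this restriction can be lifted for all such functors exactly in the Boolean case.

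We have not classified all lfp categories on which (E) holds for accessible mono-preserving functors. Separability is necessary, but it says nothing in additive categories, and the functor of Theorem 7.5 does not preserve monos. In particular, we do not know whether a mono-preserving counterexample exists over every ring that is not left pure semisimple.
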